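\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\cC}{\mathcal C}

\title[A single-scale proof of volume growth]{A single-scale proof of the volume growth theorem for positive intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Koirala's volume estimate for complete manifolds with a Ricci lower bound and uniformly positive $m$-intermediate curvature. The estimate includes Gromov's codimension-two volume growth conjecture. We work on a single ball and use only Bishop's inequality, Bochner's formula, one convex minimization and an integration by parts. No heat kernel, entropy, splitting theory or iteration over scales is needed.
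\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a complete connected Riemannian manifold and $1\le m\le n-1$. For an orthonormal basis $e_1,\dots,e_n$ of a tangent space, the $m$-intermediate curvature of Brendle--Hirsch--Johne \cite{BHJ} is
\[
 \cC_m(e_1,\dots,e_m)=\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q).
\]
Thus $\cC_1$ is the Ricci curvature and $2\cC_{n-1}=\scal$. We write $\cC_m\ge\kappa$ if this inequality holds for all orthonormal bases. We give a new proof of the following theorem.

\begin{theorem}[Koirala {\cite[Theorem 1.1]{Koirala}}]\label{thm:main}
Suppose that $\Ric\ge-kg$ with $k\ge0$, and that $\cC_m\ge\kappa>0$. There is $C=C(n)$ such that, for all $x\in M$ and $R>0$,
\begin{align}
 \vol B(x,R)&\le C R^n(1+\kappa R^2)^{-(n-m+1)/2}\qquad\text{if }kR^2\le1,\label{eq:small}\\
 \vol B(x,R)&\le C\kappa^{-(n-m+1)/2}R^{m-1}e^{2n\sqrt k\,R}.\label{eq:large}
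\end{align}
\end{theorem}

\subsection*{Previous results}
The case $k=0$, $m=n-1$ is a question of Gromov \cite{Gromov}. Under nonnegative sectional curvature it follows from work of Petrunin \cite{Petrunin}. In dimension three it was settled by Munteanu--Wang \cite{MW}, and a local version is due to Y.~Wang \cite{Wang}. Four proofs in all dimensions appeared in August 2026.

\begin{itemize}
\item Ge \cite{Ge} treats $k=0$, $m=n-1$, using the Fisher metric of the heat kernel and the Nash entropy. Qin \cite{Qin} later extended this method to decaying lower bounds on $\scal$.
\item Kong--Zhu \cite{KZ} treat the same case, using the heat-kernel pullback of the Wasserstein metric, harmonic almost splitting maps and averaging over the geodesic flow.
\item Antonelli \cite{Antonelli} treats all $m$ when $kR^2$ is small, which gives Theorem~\ref{thm:main} by volume comparison. He uses Cheeger--Colding theory, parts of the Kapovitch--Wilking rescaling argument and an induction on the number of split directions.
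\item Koirala \cite{Koirala} proves Theorem~\ref{thm:main} by showing that Fisher eigenvalues decay and integrating the resulting loss of Nash entropy over time. He uses the Li--Yau estimates, reverse Poincar\'e and logarithmic Sobolev inequalities, and the Weitzenb\"ock formula on $m$-forms.
\end{itemize}

\subsection*{What is new}
The contribution of this paper is the proof. It needs neither heat-kernel analysis nor Cheeger--Colding theory, and it obtains the sharp exponent in one step at the scale $R$. As a by-product, the hypotheses are needed only on one ball.

\begin{theorem}\label{thm:local}
If $\Ric\ge-R^{-2}g$ and $\cC_m\ge\kappa>0$ on $B(x,3R)$, then
\[
 \vol B(x,R)\le C(n)\,\kappa^{-(n-m+1)/2}R^{m-1}.
\]
\end{theorem}

Here is the argument. Take $R=1$, let $V$ be the volume of the ball, and let $h\simeq V^{1/(n-m+1)}$.
\begin{enumerate}
\item The exponential map expands volume by a bounded factor at most. So for fixed $y$ the vectors $\exp_y^{-1}z$ cannot concentrate within distance $h$ of an $(m-1)$-plane. Hence there are points $z_1,\dots,z_m$ for which the fields $y\mapsto\exp_y^{-1}z_i$ are $h$-far from linearly dependent on half of the ball.
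\item After a change on a set of small volume, each of these fields has energy at most $CV$.
\item If $\cC_m\ge\kappa$, then $m$ compactly supported fields that are $h$-far from linearly dependent on a set of volume $V/4$ have energy at least $\kappa h^2V/C$.
\end{enumerate}
Therefore $\kappa h^2\le C$, which is the theorem. The three steps are Lemmas~\ref{lem:directions}--\ref{lem:curvature}.

\subsection*{Sources of the ideas}
The picture behind the first step, that volume is small when minimizing geodesics have few available directions, also appears in \cite{KZ}. The second step is a variant of the obstacle problem. Gigli--Mosconi \cite{GM} used obstacle problems and the Lewy--Stampacchia inequality to construct functions with bounded Laplacian under Ricci lower bounds. Obstacle problems have also been used recently in place of the Calder\'on--Zygmund decomposition; see \cite{CJLL,CCLZ} and the references there. The third step refines Antonelli's Hodge obstruction \cite[Proposition 3.1]{Antonelli}; compare \cite[Lemma 4.2]{KZ} and \cite[Section 3]{Koirala}. Our version is homogeneous of degree two and applies to arbitrary fields, however far from orthonormal. This is why one scale suffices.

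\section{Notation and standard facts}

The letter $C$ denotes constants depending only on $n$. We use the following textbook facts; see \cite{Petersen} for the geometry and \cite[Chapters 7 and 8]{GT} for the analysis.

\subsection*{Comparison}
If $z$ is not in the cut locus of $y$, let $\log_yz\in T_yM$ be the initial velocity of the minimizing geodesic $[0,1]\to M$ from $y$ to $z$. The set of such pairs $(y,z)$ is open and symmetric, and $\log$ is smooth on it. Cut loci have measure zero, and we ignore them when measuring sets.

Write the volume form in polar coordinates about a point as $J(r,\theta)\,dr\,d\theta$. Suppose that $\Ric\ge-kg$ along the radial geodesic. Before the cut point, Bishop's inequality gives $\partial_r\log J\le(n-1)a\coth(ar)$, where $a=\sqrt{k/(n-1)}$ and the right side means $(n-1)/r$ if $k=0$. Since $\coth t\le1+1/t$,
\begin{equation}\label{eq:bishop}
 \partial_r\log J\le\frac{n-1}r+n\sqrt k,\qquad\text{and so}\qquad J\le r^{n-1}e^{n\sqrt k\,r}.
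\end{equation}
If $\Ric\ge-kg$ on $B(x,R)$, integration gives the Bishop--Gromov inequality in the form
\begin{equation}\label{eq:BG}
 \vol B(x,R)\le(R/\rho)^ne^{n\sqrt k\,R}\vol B(x,\rho)\qquad(0<\rho\le R).
\end{equation}

\subsection*{Bochner's formula}
For compactly supported smooth vector fields, and by density for compactly supported $H^1$ vector fields,
\begin{equation}\label{eq:bochner}
 \int|\nabla X|^2=\int\Big(|dX^\flat|^2+(\dv X)^2-\Ric(X,X)\Big).
\end{equation}

\subsection*{Sobolev functions}
For a relatively compact open set $\Omega$, the embedding $H^1_0(\Omega)\subset L^2(\Omega)$ is compact (Rellich). The gradient of an $H^1$ function vanishes almost everywhere on each level set. If $u\in H^1(\Omega)$ and $\Delta u\in L^2(\Omega)$ in the weak sense, then $u\in H^2_{\rm loc}(\Omega)$.

\subsection*{A measure of linear independence}
For vectors $v=(v_1,\dots,v_m)$ in a Euclidean space, put
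\[
 s(v)=\min\Big\{\Big|\sum_ia_iv_i\Big|\ :\ \max_i|a_i|=1\Big\}.
\]
Three properties are immediate from the definition:
\begin{itemize}
\item[(S1)] if $s(v)<h$, then some $v_i$ is at distance less than $h$ from the span of the others;
\item[(S2)] $|s(v)-s(w)|\le\sum_i|v_i-w_i|$;
\item[(S3)] $|\sum_ia_iv_i|\ge s(v)\max_i|a_i|$ for all real $a_1,\dots,a_m$.
\end{itemize}

\section{Three lemmas}

In this section
\[
 B=B(x,1),\qquad \Omega=B(x,3),\qquad V=\vol B,
\]
and we assume that $\Ric\ge-g$ and $\cC_m\ge\kappa>0$ on $\Omega$. Geodesics of length at most $2$ starting in $B$ stay in $\Omega$, so \eqref{eq:bishop} applies to them with $k=1$. By \eqref{eq:BG}, $\vol\Omega\le CV$. Define $h>0$ by
\begin{equation}\label{eq:h}
 4^ne^{2n}\,h^{n-m+1}=\frac V{2m}.
\end{equation}
The first two lemmas use only the Ricci bound, and the third uses only the bound on $\cC_m$.

\begin{lemma}\label{lem:directions}
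There are points $z_1,\dots,z_m\in B$ such that the set
\[
 G=\{y\in B:\ s(\log_yz_1,\dots,\log_yz_m)\ge h\}
\]
has volume at least $V/2$.
\end{lemma}

\begin{proof}
Fix $y\in B$ and a linear subspace $L\subset T_yM$ of dimension at most $m-1$. The vectors of length less than $2$ that are within distance $h$ of $L$ lie in a box of volume $4^{m-1}(2h)^{n-m+1}$. For $z\in B$ we have $|\log_yz|<2$, and by \eqref{eq:bishop} the Jacobian of $\exp_y$ at $\log_yz$ is at most $e^{2n}$. Hence
\[
 \vol\{z\in B:\ \dist(\log_yz,L)<h\}\le4^ne^{2n}h^{n-m+1}=\frac V{2m}.
\]

Now choose $z_1,\dots,z_m$ independently and uniformly in $B$. Fix $i$, condition on the points $z_j$ with $j\ne i$, and let $L$ be the span of their vectors $\log_yz_j$. Then $\dist(\log_yz_i,L)<h$ with probability at most $1/(2m)$. Summing over $i$ and using (S1), we see that each $y\in B$ belongs to $G$ with probability at least $1/2$. By Fubini's theorem the expected volume of $G$ is at least $V/2$, so some choice of the points works.
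\end{proof}

The field $y\mapsto\log_yz$ may jump across the cut locus of $z$. The next lemma repairs it while leaving it exactly unchanged on most of $B$.

\begin{lemma}\label{lem:repair}
For every $z\in B$ there is an $H^1$ vector field $X$ with compact support in $\Omega$ such that
\[
 \vol\{y\in B:\ X(y)\ne\log_yz\}\le\frac V{4m},\qquad\int|\nabla X|^2\le CV.
\]
\end{lemma}

\begin{proof}
Let $\psi=\frac12\big(4-d(z,\cdot)^2\big)_+$. This function is Lipschitz with compact support in $\Omega$, and $|\nabla\psi|\le2$. For almost every $y\in B$ we have $\nabla\psi(y)=\log_yz$.

\smallskip
\emph{Step 1: Laplacian comparison.} We claim that
\begin{equation}\label{eq:mass}
 \int\langle\nabla\psi,\nabla\eta\rangle\le6n\varepsilon\vol\Omega
 \qquad\text{if }\eta\in H^1_0(\Omega)\text{ and }|\eta|\le\varepsilon.
\end{equation}
Approximating $\eta$ by smooth functions and truncating these at $\pm\varepsilon$, we may assume that $\eta$ is Lipschitz. Use polar coordinates about $z$, and let $\ell(\theta)$ be the minimum of $2$ and the cut distance in the direction $\theta$. By \eqref{eq:bishop}, $\partial_r(rJ)\le3nJ$ for $0<r<\ell(\theta)$. Since $0\le\eta+\varepsilon\le2\varepsilon$, integration by parts in $r$ produces a nonpositive boundary term, and
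\[
 -\int_0^{\ell(\theta)}rJ\,\partial_r(\eta+\varepsilon)\,dr
 \le\int_0^{\ell(\theta)}(\eta+\varepsilon)\,\partial_r(rJ)\,dr
 \le6n\varepsilon\int_0^{\ell(\theta)}J\,dr.
\]
As $\nabla\psi=-r\,\partial_r$ for $r<\ell(\theta)$, integrating in $\theta$ gives \eqref{eq:mass}.

\smallskip
\emph{Step 2: a minimization.} Put $\Lambda=24mn\vol\Omega/V$, so that $\Lambda\le C$. Let $u$ minimize
\[
 F(u)=\int_\Omega\Big(\tfrac12|\nabla u|^2+\Lambda|u-\psi|\Big)
 \qquad\text{over }H^1_0(\Omega).
\]
A minimizer exists because $F$ is convex, continuous and coercive. Coercivity holds even if $\Omega=M$, since by Rellich's theorem $\|\nabla u\|_{L^2}+\|u\|_{L^1}$ is an equivalent norm on $H^1_0(\Omega)$. We compare $u$ with three competitors.

First, $F(u)\le F(\psi)$ gives $\int|\nabla u|^2\le4\vol\Omega$.

Second, let $\eta\in C_c^\infty(\Omega)$. From $F(u)\le F(u+t\eta)$ and the triangle inequality, letting $t\to0^\pm$, we get $|\int\langle\nabla u,\nabla\eta\rangle|\le\Lambda\int|\eta|$. Thus the weak Laplacian of $u$ is a function with $|\Delta u|\le\Lambda$, and $u\in H^2_{\rm loc}(\Omega)$.

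Third, let $\varepsilon>0$ and $\eta=\max\{-\varepsilon,\min\{\psi-u,\varepsilon\}\}\in H^1_0(\Omega)$. Then $|u+\eta-\psi|=|u-\psi|-|\eta|$. At almost every point, either $\nabla\eta=0$ or $\nabla\eta=\nabla\psi-\nabla u$. In both cases
\[
 |\nabla(u+\eta)|^2-|\nabla u|^2=2\langle\nabla\psi,\nabla\eta\rangle-|\nabla\eta|^2.
\]
So $F(u)\le F(u+\eta)$ and \eqref{eq:mass} give
\[
 \Lambda\varepsilon\vol\{|u-\psi|\ge\varepsilon\}
 \le\Lambda\int|\eta|
 \le\int\langle\nabla\psi,\nabla\eta\rangle
 \le6n\varepsilon\vol\Omega.
\]
Divide by $\Lambda\varepsilon$ and let $\varepsilon\downarrow0$. This yields $\vol\{u\ne\psi\}\le V/(4m)$.

\smallskip
\emph{Step 3: the vector field.} Let $\chi=\min\{1,(2-d(x,\cdot))_+\}$ and $X=\chi\nabla u$. This is an $H^1$ field with compact support in $\Omega$. At almost every $y\in B\cap\{u=\psi\}$ we have $X(y)=\nabla\psi(y)=\log_yz$, which proves the first assertion. Moreover,
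\[
 dX^\flat=d\chi\wedge du,\qquad\dv X=\chi\Delta u+\langle\nabla\chi,\nabla u\rangle.
\]
Since $0\le\chi\le1$, $|\nabla\chi|\le1$ and $\Ric\ge-g$, formula \eqref{eq:bochner} gives
\[
 \int|\nabla X|^2\le\int_\Omega\big(2\Lambda^2+4|\nabla u|^2\big)\le(2\Lambda^2+16)\vol\Omega\le CV.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:curvature}
For all $H^1$ vector fields $X_1,\dots,X_m$ with compact support in $\Omega$,
\[
 \kappa\int s(X_1,\dots,X_m)^2\le C\sum_{i=1}^m\int|\nabla X_i|^2.
\]
\end{lemma}

\begin{proof}
By (S2) both sides are continuous in $H^1$, so we may assume that the fields are smooth. Write $s=s(X_1,\dots,X_m)$ and $N=\sum_i|\nabla X_i|$. By (S2) and parallel transport along geodesics, $s$ is Lipschitz and $|\nabla s|\le N$ almost everywhere.

On the open set $U=\{s>0\}$ the fields are linearly independent. The Gram--Schmidt process gives smooth orthonormal fields on $U$,
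\[
 e_p=\sum_{i\le p}a_{pi}X_i\qquad(1\le p\le m),
\]
and $|a_{pi}|\le1/s$ by (S3). At a given point, complete them to an orthonormal basis $e_1,\dots,e_n$, and let $w$ be a unit vector. If $q>p$, then $e_q$ is orthogonal to $X_1,\dots,X_p$. The derivatives of the coefficients $a_{pi}$ therefore drop out, and
\[
 |\langle\nabla_we_p,e_q\rangle|=\Big|\sum_{i\le p}a_{pi}\langle\nabla_wX_i,e_q\rangle\Big|\le\frac Ns.
\]
The same bound holds for $q\le p$, because then $\langle\nabla_we_p,e_q\rangle=-\langle\nabla_we_q,e_p\rangle$. Hence
\begin{equation}\label{eq:frame}
 |\nabla e_p|\le nN/s\qquad\text{on }U,\quad1\le p\le m.
\end{equation}

By the definition of curvature, $\sec(e_p,e_q)=\langle\nabla^2_{e_q,e_p}e_p-\nabla^2_{e_p,e_q}e_p,\,e_q\rangle$ for $p\le m$ and $q>p$. Identifying vectors with covectors, we can therefore write
\[
 \cC_m(e_1,\dots,e_m)=\sum_{p=1}^m\langle\nabla^2e_p,T_p\rangle,
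 \qquad T_p=\sum_{q=p+1}^n(e_q\otimes e_p-e_p\otimes e_q)\otimes e_q.
\]
Since $\sum_{q>p}e_q\otimes e_q=g-\sum_{q\le p}e_q\otimes e_q$, the tensor $T_p$ is a fixed polynomial in $g$ and $e_1,\dots,e_p$. In particular it does not depend on how the basis was completed, and it is smooth on $U$. It satisfies $|T_p|\le C$ and, by \eqref{eq:frame}, $|\nabla T_p|\le CN/s$.

For $\varepsilon>0$ let $\varphi=(s-\varepsilon)_+$. This function is Lipschitz with compact support in $U$, and satisfies $\varphi\le s$ and $|\nabla\varphi|\le N$. One integration by parts gives
\begin{align*}
 \kappa\int\varphi^2\le\sum_{p=1}^m\int_U\langle\nabla^2e_p,\varphi^2T_p\rangle
 &\le C\sum_{p=1}^m\int_U|\nabla e_p|\,|\nabla(\varphi^2T_p)|\\
 &\le C\int_U\frac Ns\Big(\varphi N+\varphi^2\frac Ns\Big)\le C\int N^2.
\end{align*}
Now let $\varepsilon\downarrow0$ and use $N^2\le m\sum_i|\nabla X_i|^2$.
\end{proof}

\section{Proofs of the theorems}

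\begin{proof}[Proof of Theorem~\ref{thm:local}]
Replacing $g$ by $R^{-2}g$ and $\kappa$ by $\kappa R^2$, we may assume that $R=1$. We are then in the setting of Section~3. Take $z_1,\dots,z_m$ and $G$ from Lemma~\ref{lem:directions}, and let $X_i$ be the field that Lemma~\ref{lem:repair} gives for $z_i$. Outside a subset of $B$ of volume at most $V/4$, we have $X_i(y)=\log_yz_i$ for every $i$. So $s(X_1,\dots,X_m)\ge h$ on a subset of $G$ of volume at least $V/4$. By Lemmas~\ref{lem:curvature} and~\ref{lem:repair},
\[
 \kappa h^2\,\frac V4\le\kappa\int s(X_1,\dots,X_m)^2\le C\sum_{i=1}^m\int|\nabla X_i|^2\le CV.
\]
Thus $h\le C\kappa^{-1/2}$, and \eqref{eq:h} gives $V\le C\kappa^{-(n-m+1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $kR^2\le1$. Then Theorem~\ref{thm:local} applies and gives \eqref{eq:large}, without the exponential factor. Letting $\rho\downarrow0$ in \eqref{eq:BG} also gives $\vol B(x,R)\le CR^n$. Together,
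\[
 \vol B(x,R)\le CR^n\min\{1,(\kappa R^2)^{-1}\}^{(n-m+1)/2}.
\]
Since $\min\{1,t^{-1}\}\le2/(1+t)$ for $t>0$, this proves \eqref{eq:small}.

Suppose now that $kR^2>1$, and put $\rho=k^{-1/2}<R$. Then $(R/\rho)^n=(\sqrt k\,R)^n\le e^{n\sqrt k\,R}$. By \eqref{eq:BG} and Theorem~\ref{thm:local} at radius $\rho$,
\[
 \vol B(x,R)\le e^{2n\sqrt k\,R}\vol B(x,\rho)\le C\kappa^{-(n-m+1)/2}\rho^{m-1}e^{2n\sqrt k\,R}.
\]
As $\rho^{m-1}\le R^{m-1}$, this proves \eqref{eq:large}.
\end{proof}

\begin{remark}
Because Theorem~\ref{thm:local} is local, it also covers decaying curvature bounds. Suppose that $\Ric\ge0$ and $\cC_m\ge c\,(1+d(x,\cdot))^{-\alpha}$, with $c>0$ and $\alpha\ge0$. Taking $\kappa=c(1+3R)^{-\alpha}$ gives
\[
 \vol B(x,R)\le C\big(c^{-1}(1+3R)^{\alpha}\big)^{(n-m+1)/2}R^{m-1}.
\]
For $m=n-1$ and $\alpha\le2$ this recovers \cite[Theorem 1.2]{Qin}.
\end{remark}

\begin{thebibliography}{99}

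\bibitem{Antonelli} G.~Antonelli, \emph{Universal volume growth bounds from positive intermediate curvature}, arXiv:2608.14507 (2026).

\bibitem{BHJ} S.~Brendle, S.~Hirsch and F.~Johne, \emph{A generalization of Geroch's conjecture}, Comm. Pure Appl. Math. \textbf{77} (2024), 441--456.

\bibitem{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang, \emph{Sharp Gaussian divergence and Bernstein--Markov inequalities}, arXiv:2609.32851 (2026).

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q.~Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503 (2026).

\bibitem{Ge} J.~Ge, \emph{Heat kernel geometry and Gromov's volume growth conjecture}, arXiv:2608.13553 (2026).

\bibitem{GM} N.~Gigli and S.~Mosconi, \emph{The abstract Lewy--Stampacchia inequality and applications}, arXiv:1401.4911 (2014).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

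\bibitem{Gromov} M.~Gromov, \emph{Large Riemannian manifolds}, in: Curvature and Topology of Riemannian Manifolds (Katata, 1985), Lecture Notes in Math. \textbf{1201}, Springer, 1986, 108--121.

\bibitem{Koirala} R.~Koirala, \emph{Volume growth under positive intermediate curvature and a Ricci lower bound}, arXiv:2608.17977 (2026).

\bibitem{KZ} B.~Kong and X.~Zhu, \emph{Positive scalar curvature and volume growth}, arXiv:2608.14438 (2026).

\bibitem{MW} O.~Munteanu and J.~Wang, \emph{Geometry of three-dimensional manifolds with scalar curvature lower bound}, arXiv:2201.05595 (2022).

\bibitem{Petersen} P.~Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{Petrunin} A.~Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. \textbf{20} (2009), 255--265.

\bibitem{Qin} L.~Qin, \emph{On Gromov's volume growth theorem}, arXiv:2611.27878 (2026).

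\bibitem{Wang} Y.~Wang, \emph{Effective volume growth of three-manifolds with positive scalar curvature}, arXiv preprint (2024).

\end{thebibliography}

\end{document}
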